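\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\End}{\mathrm{End}}
\newcommand{\abn}{\mathrm{Abn}}
\newcommand{\K}{\mathrm K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Non-explosion in the continuation method]{Explosion and non-explosion \\ in Sussmann's continuation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
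We study global existence for the path-lifting equation, on which Sussmann's continuation method for nonholonomic motion planning is based. In every Carnot group of step two, we prove that the generalized critical values of the end-point map form a semialgebraic set of codimension at least three. Hence a generic path can be lifted from every initial control. Avoiding the closure of the abnormal set is not enough: we exhibit a solution that explodes over a segment of regular values. For an arbitrary bracket-generating system and an arbitrary initial control, we prove that every path becomes liftable after a uniformly small perturbation that fixes its end-points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steering a nonholonomic system to a prescribed state is a basic task in geometric control and in robotics. Let $X_1,\dots,X_m$ be smooth, bracket-generating vector fields on a connected manifold $M$, fix $x_0\in M$, and set $H\coloneqq L^2([0,1],\R^m)$. We assume that, for every $u\in H$, the solution $\gamma_u$ of
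\begin{equation}\label{eq:system}
\dot\gamma(t)=\sum_{i=1}^m u_i(t)X_i(\gamma(t)),\qquad \gamma(0)=x_0,
\end{equation}
exists on $[0,1]$. This is automatic on compact manifolds and for left-invariant vector fields. We call these data a \emph{system}. The task is then to invert the \emph{end-point map}
\[
\End\colon H\to M,\qquad u\mapsto\gamma_u(1).
\]
We write $D_u$ for its differential at $u$. The control $u$ is \emph{regular} if $D_u$ is surjective, and \emph{singular} otherwise. The end-points of singular controls form the \emph{abnormal set} $\abn$.

The continuation method was proposed by Sussmann and, independently, by Seereeram and Wen, see \cite{Sus93}. One takes any control $u_0$, draws a path $c$ from $\End(u_0)$ to the target, and integrates the \emph{path-lifting equation}
\begin{equation}\label{eq:PLE}
\frac{\de u_s}{\de s}=D_{u_s}^\dagger\,\dot c(s),\qquad s\in[0,1],
\end{equation}
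where $D_u^\dagger$ is the Moore--Penrose inverse. Two things may go wrong: the solution may meet a singular control, or it may cease to exist before $s=1$. The first is ruled out if $c$ avoids $\abn$. Deciding whether, and along which paths, the second can occur is the \emph{non-explosion problem}, the main theoretical question about the method. Sussmann \cite{Sus93} solved it under the strong bracket-generating condition, which forces abnormal curves to be constant. Later work covers further special configurations of Lie brackets, certain systems on compact groups, and certain rolling bodies \cite{CS98,Chi02,CC03,Chi06}. Abstract criteria and a recent account are found in \cite{CJT}. For step-two nilpotent systems, Gassiat and Suciu \cite{GS} proved the convergence of a related gradient flow started at a Brownian path, whose control lies outside $H$. To our knowledge, the problem for \eqref{eq:PLE} was open even in Carnot groups of step two.

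Our first result solves it in all these groups. Fix a complete Riemannian metric on $M$ and let $\sigma(u)\coloneqq\min_{|\lambda|=1}\|D_u^*\lambda\|$. Following \cite{Rab,KOS}, the set of \emph{generalized critical values} is
\begin{equation}\label{eq:K}
\K\coloneqq\bigl\{g\in M:\ \End(u_k)\to g\ \text{ and }\ (1+\|u_k\|)\,\sigma(u_k)\to0\ \text{ for some }u_k\in H\bigr\}.
\end{equation}
It is closed, it contains $\abn$, and it does not depend on the metric.

\begin{theorem}\label{thm:step2}
Let $G$ be a Carnot group of step two, and let $X_1,\dots,X_m$ be a basis of its first layer. Then $\K$ is a semialgebraic set of codimension at least $3$. For every $C^1$ path $c\colon[0,1]\to G\setminus\K$ and every $u_0\in\End^{-1}(c(0))$, equation \eqref{eq:PLE} has a unique solution on $[0,1]$.
\end{theorem}

The proof gives a formula for $\K$, see Proposition~\ref{prop:formula}, and the finer bound $r+1$ on its codimension, where $r\ge2$ is the least rank of a non-zero structure matrix of $G$. This is sharp in the Heisenberg groups. The same bound for the smaller set $\abn$ is due to Boarotto, Nalon and Vittone \cite{BNV}. A simpler argument gives codimension at least $2$ for chained systems, whose step is arbitrary, see Proposition~\ref{prop:chained}. In both cases, Newton's method turns out to be globally convergent.

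\begin{corollary}\label{cor:newton}
Consider a Carnot group of step two in exponential coordinates, or a chained system in the coordinates \eqref{eq:chained}. For every regular control $u_0$ and almost every target $g$, the solution of
\[
\frac{\de u}{\de\tau}=D_u^\dagger\bigl(g-\End(u)\bigr),\qquad u(0)=u_0,
\]
exists for all $\tau\ge0$ and converges exponentially fast in $H$ to a control with end-point $g$.
\end{corollary}

One might hope that the abnormal set is the only obstruction, as it is in Sussmann's theorem. This is false, so the non-explosion problem in its most direct form has a negative answer.

\begin{proposition}\label{prop:explosion}
There exist a $7$-dimensional Carnot group of step two, a segment $c$ disjoint from the closure of $\abn$, and a smooth control $u_0\in\End^{-1}(c(0))$ such that the solution of \eqref{eq:PLE} satisfies $\|u_s\|\to\infty$ as $s\to\frac12$.
\end{proposition}

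No bound on $\K$ can hold for all systems. Indeed, Lerario, Rizzi and Tiberio \cite{LRT} have recently constructed a smooth system with $\abn=M$. Nevertheless, our second result shows that explosion can always be removed by moving the path slightly. To allow for singular controls, we call a $C^1$ curve $s\mapsto u_s\in H$ a \emph{lift} of $c$ if
\begin{equation}\label{eq:lift}
\End(u_s)=c(s)\quad\text{and}\quad\frac{\de u_s}{\de s}\perp\ker D_{u_s},\qquad\text{for every }s.
\end{equation}
Every lift solves \eqref{eq:PLE}.

\begin{theorem}\label{thm:general}
Consider any system, a continuous path $c\colon[0,1]\to M$, a control $u_0\in\End^{-1}(c(0))$, and $\eps>0$. Then there is a smooth path $\tilde c$, with the same end-points as $c$ and at uniform distance less than $\eps$ from it, that has a lift on $[0,1]$ starting at $u_0$. The lift can be taken to consist of regular controls, and is then unique, in each of the following cases:
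\begin{enumerate}[(i)]
\item $c$ avoids the closure of $\abn$;
\item $u_0$ belongs to a residual subset of $H$ that depends only on $m$.
\end{enumerate}
\end{theorem}

Let us describe the proofs. Kurdyka, Orro and Simon \cite{KOS} showed that the generalized critical values of a $C^1$ semialgebraic map have positive codimension. Their theorem does not apply to the infinite-dimensional map $\End$, and codimension one would not suffice here, since a hypersurface can block paths. We first show that, in step two, the condition in \eqref{eq:K} only depends on the end-point and on the matrix of signed areas of the curve. This matrix may diverge while the end-point converges, which is the source of Proposition~\ref{prop:explosion}. We then use tame geometry to select the diverging matrices in semialgebraic families and to differentiate along them. It follows that the limiting covectors and end-points satisfy a contact condition. We conclude by counting dimensions in a tame family indexed by the covector, as is done for abnormal sets in \cite{BNV,LLNPR}.

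For Theorem~\ref{thm:general}, we damp the Moore--Penrose inverse by a parameter of order $(1+\|u\|^2)^{-1}$. This produces complete flows on $H$ whose orbits are lifts, and whose end-points follow any given horizontal vector field as closely as we wish. A fixed-point argument then corrects the final error.

\begin{remark}
The path $\tilde c$ that we construct is nearly horizontal. Thus Theorem~\ref{thm:general} is an existence statement and, unlike Corollary~\ref{cor:newton}, it is not a planning algorithm. We do not know whether, for general systems, liftable paths are also dense in the $C^1$ topology.
\end{remark}

\subsubsection*{\bf Structure of the paper}
Section~\ref{sec:prel} collects basic facts on end-point maps and lifts. Section~\ref{sec:damped} introduces the damped vector fields and the residual set of Theorem~\ref{thm:general}. Section~\ref{sec:tame} contains the tame geometry, leading to the dimension bound of Proposition~\ref{prop:legendrian}. The results stated above are proved in Section~\ref{sec:main}, which opens with the easier case of chained systems and closes with the exploding solution.

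\section{Preliminaries}\label{sec:prel}

We refer to \cite{ABB} for background on sub-Riemannian geometry. The norm of $H$ is denoted by $\|\cdot\|$. Finite-dimensional norms, including the operator norm of a matrix, are denoted by $|\cdot|$.

\subsection{The end-point map and its differential}
The end-point map is smooth, see \cite[Chapter~8]{ABB}. If $F_t$ denotes the flow of \eqref{eq:system} from time $t$ to time $1$, which is defined near $\gamma_u(t)$, then
\begin{equation}\label{eq:differential}
D_uv=\int_0^1\sum_{i=1}^m v_i(t)\,\de F_t\bigl(X_i(\gamma_u(t))\bigr)\,\de t.
\end{equation}
For $\lambda\in T^*_{\End(u)}M$ and a vector field $Y$, set $h_Y(t)\coloneqq\lambda\bigl(\de F_t(Y(\gamma_u(t)))\bigr)$. These functions are absolutely continuous, and
\begin{equation}\label{eq:adjoint}
D_u^*\lambda=(h_{X_1},\dots,h_{X_m}),\qquad \dot h_Y=\sum_{i=1}^m u_i\,h_{[X_i,Y]}\quad\text{a.e.}
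\end{equation}
By continuous dependence for ordinary differential equations, the map $(u,\lambda)\mapsto D_u^*\lambda$ is continuous with values in $C^0([0,1],\R^m)$.

We use the Chow--Rashevskii theorem in the following standard form, see \cite{Sus76} and \cite[Section~3.2]{ABB}.

\begin{proposition}[Normal controllability]\label{prop:chow}
Let $U\subseteq M$ be open and connected, and let $g_0,g_1\in U$. Then there are indices $i_1,\dots,i_N$ and $\bar t\in\R^N$ such that the map
\[
\Phi(t)\coloneqq e^{t_NX_{i_N}}\circ\dots\circ e^{t_1X_{i_1}}(g_0)
\]
is a submersion at $\bar t$, it satisfies $\Phi(\bar t)=g_1$, and the corresponding broken integral curve stays in $U$.
\end{proposition}

\subsection{Lifts and generalized critical values}
Regular controls form an open set. On it, $D_u^\dagger=D_u^*(D_uD_u^*)^{-1}$ is smooth in $u$ and has norm $1/\sigma(u)$. Hence, for a $C^1$ path $c$ read in a chart, the right-hand side of \eqref{eq:PLE} is continuous in $s$ and smooth in $u$. It follows that lifts through regular controls exist locally and are unique. The next criterion is the classical route to global existence, cf.\ \cite{Sus93,Chi06,Rab}.

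\begin{proposition}\label{prop:criterion}
Let $c\colon[0,1]\to M\setminus\K$ be a $C^1$ path. Then $c$ has a unique lift on $[0,1]$ from every $u_0\in\End^{-1}(c(0))$.
\end{proposition}

\begin{proof}
Since $c([0,1])$ is compact and misses $\K$, there is $\delta>0$ such that $(1+\|u\|)\sigma(u)\ge\delta$ whenever $\End(u)\in c([0,1])$. In particular, all such controls are regular. The maximal lift satisfies $\|\de u_s/\de s\|\le C(1+\|u_s\|)$, so it is bounded and Lipschitz by Gr\"onwall's lemma. It therefore has a limit at the right end of its interval of definition. This limit lies over $c([0,1])$, so it is regular. By local existence, the interval is all of $[0,1]$.
\end{proof}

\subsection{End-point map in Carnot groups of step two}\label{sec:step2}
In exponential coordinates, a Carnot group of step two is $G=V\times W$, where $V=\R^m$ and $W\ne\{0\}$ is a Euclidean space. The bracket is
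\[
[a,b]=\beta(ab^\top-ba^\top),\qquad a,b\in V,
\]
for a surjective linear map $\beta\colon\mathfrak{so}(m)\to W$. We take $x_0=0$, which is not restrictive by left-invariance. With $x(t)\coloneqq\int_0^tu$, we have
\begin{equation}\label{eq:end2}
\End(u)=\bigl(x(1),\beta(S_u)\bigr),\qquad S_u\coloneqq\frac12\int_0^1(xu^\top-ux^\top)\,\de t=\int_0^1xu^\top\de t-\frac12x(1)x(1)^\top.
\end{equation}
For $\mu\in W^*$, the \emph{structure matrix} $A_\mu\in\mathfrak{so}(m)$ is defined by $\langle A_\mu a,b\rangle=\mu([a,b])$. Since $\beta$ is surjective, $A_\mu\neq0$ for $\mu\ne0$, and so
\[
r\coloneqq\min_{\mu\ne0}\rank A_\mu\ge2.
\]

\begin{lemma}\label{lem:identities}
Let $u\in H$ and $(\xi,\mu)\in V\times W^*$, and set $h\coloneqq D_u^*(\xi,\mu)$. Then
\begin{equation}\label{eq:h}
h(t)=\xi-\tfrac12A_\mu x(1)+A_\mu x(t).
\end{equation}
Consequently,
\begin{equation}\label{eq:identities}
\xi=\frac{h(0)+h(1)}2,\qquad A_\mu x(1)=h(1)-h(0),\qquad A_\mu S_u=\int_0^1hu^\top\de t-\xi\,x(1)^\top,
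\end{equation}
and
\begin{equation}\label{eq:sup}
\max_t|h(t)|^2\le\|h\|^2+2|A_\mu|\,\|h\|\,\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
The pairing of $(\xi,\mu)$ with $\End(u)$ is $\langle\xi,x(1)\rangle+\frac12\int_0^1\langle A_\mu x,u\rangle\,\de t$. By Fubini's theorem, its derivative in the direction $v\in H$ is
\[
\int_0^1\Bigl(\langle\xi,v(t)\rangle+\tfrac12\langle A_\mu x(t),v(t)\rangle+\tfrac12\langle A_\mu v(t),x(1)-x(t)\rangle\Bigr)\de t.
\]
As $A_\mu$ is skew-symmetric, this gives \eqref{eq:h}. The first two identities in \eqref{eq:identities} follow by evaluating at $t=0$ and $t=1$. For the third, multiply the last expression in \eqref{eq:end2} by $A_\mu$ and substitute $A_\mu x(t)=h(t)-\xi+\frac12A_\mu x(1)$. Finally, $|h(t_0)|\le\|h\|$ for some $t_0$, and the derivative of $|h|^2$ is $2\langle h,A_\mu u\rangle$. This proves \eqref{eq:sup}.
\end{proof}

\begin{remark}\label{rem:singular}
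By \eqref{eq:h} and \eqref{eq:identities}, the control $u$ is singular if and only if there is $\mu\ne0$ with $x(t)\in\ker A_\mu$ for all $t$. In that case, $\beta(S_u)$ lies in the span of $[\ker A_\mu,\ker A_\mu]$.
\end{remark}

We also recall that every $S\in\mathfrak{so}(m)$ has a normal form
\begin{equation}\label{eq:normal}
S=\sum_{j=1}^{\lfloor m/2\rfloor}s_j\,(e_jf_j^\top-f_je_j^\top),
\end{equation}
where $s_j\ge0$ and the vectors $e_1,f_1,e_2,f_2,\dots$ are orthonormal. Then $Sf_j=s_je_j$ and $Se_j=-s_jf_j$. Hence, for every matrix $A$,
\begin{equation}\label{eq:blocks}
s_j|Ae_j|\le|AS|,\qquad s_j|Af_j|\le|AS|.
\end{equation}

\section{Damped vector fields and rough controls}\label{sec:damped}

In this section the system is arbitrary. We first observe that the end-point can be moved in an almost horizontal direction at a cost that is linear in $\|u\|$, even when $u$ is singular.

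\begin{lemma}\label{lem:layer}
Let $Y=\sum_ia_iX_i$, where $a=(a_1,\dots,a_m)$ is smooth and compactly supported, and let $\eps>0$. There is $C>0$ such that, for every $u\in H$, some $v\in H$ satisfies
\[
|D_uv-Y(\End(u))|\le\eps,\qquad\|v\|^2\le C(1+\|u\|^2).
\]
\end{lemma}

\begin{proof}
Set $g\coloneqq\End(u)$. If $g$ is outside the support of $a$, take $v=0$. Otherwise, for $\theta\in(0,1)$, set
\[
\delta\coloneqq\frac{\theta^2}{1+\|u\|^2},\qquad v\coloneqq\frac{a(g)}\delta\,\mathbf 1_{[1-\delta,1]}.
\]
By the Cauchy--Schwarz inequality, $\int_{1-\delta}^1|u|\le\theta$. Cover the support of $a$ by finitely many charts. For small $\theta$ and all $t\in[1-\delta,1]$, Gr\"onwall's lemma shows that, in one of these charts, $\gamma_u(t)=g+O(\theta)$ and the Jacobian of $F_t$ at $\gamma_u(t)$ is $\mathrm{Id}+O(\theta)$. The constants do not depend on $u$. By \eqref{eq:differential}, we get $D_uv=Y(g)+O(\theta)$. We fix $\theta$ so that this error is at most $\eps$, and note that $\|v\|^2=|a(g)|^2\theta^{-2}(1+\|u\|^2)$.
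\end{proof}

The vector $v$ need not be orthogonal to $\ker D_u$. We correct this by a Tikhonov regularization. Such regularizations of \eqref{eq:PLE} have been considered before, see the references in \cite{CJT}. What matters here is how the parameter depends on $u$.

\begin{proposition}\label{prop:damped}
Let $Y$ be as in Lemma~\ref{lem:layer} and let $\eps>0$. There are a smooth vector field $\Xi$ on $H$ and $C>0$ such that, for every $u\in H$,
\begin{equation}\label{eq:damped}
\Xi(u)\perp\ker D_u,\qquad|D_u\Xi(u)-Y(\End(u))|\le\eps,\qquad\|\Xi(u)\|\le C(1+\|u\|).
\end{equation}
The flow of $\Xi$ is complete. Moreover, $e^{t\Xi}(u)-u\in C^0([0,1],\R^m)$ for all $t\in\R$ and $u\in H$.
\end{proposition}

\begin{proof}
Let $C_0$ be the constant given by Lemma~\ref{lem:layer} for $\eps/2$. Identify $TM$ with $T^*M$ by the metric, and set
\[
\kappa(u)\coloneqq\frac{\eps^2}{4C_0(1+\|u\|^2)},\qquad\Xi(u)\coloneqq D_u^*\bigl(D_uD_u^*+\kappa(u)\bigr)^{-1}Y(\End(u)).
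\]
This vector field is smooth and takes values in the image of $D_u^*$, which is $(\ker D_u)^\perp$. The vector $\Xi(u)$ is the minimizer of
\[
v\mapsto|D_uv-Y(\End(u))|^2+\kappa(u)\|v\|^2.
\]
By Lemma~\ref{lem:layer}, the minimum is at most $\eps^2/2$. This gives the second property in \eqref{eq:damped}, as well as $\|\Xi(u)\|^2\le2C_0(1+\|u\|^2)$.

On bounded time intervals, integral curves have bounded speed by Gr\"onwall's lemma, so they have limits and can be continued. Thus the flow is complete. Finally, $\Xi(u)=D_u^*\lambda(u)$ with $\lambda$ continuous, so $\Xi$ is continuous with values in $C^0([0,1],\R^m)$. Its integral along an orbit therefore lies in this space.
\end{proof}

The last property allows us to stay away from singular controls. The idea that irregular initial data do so is due to Gassiat and Suciu \cite{GS}, in the setting of rough paths. We need an elementary version inside $H$.

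\begin{definition}[Rough control]
A control $u\in H$ is \emph{rough} if there are no open interval $J\subseteq[0,1]$ and continuous functions $a\colon J\to\R^m\setminus\{0\}$ and $b\colon J\to\R$ such that $\langle a,u\rangle=b$ a.e.\ on $J$.
\end{definition}

\begin{lemma}\label{lem:rough}
Rough controls are regular. They form a residual subset of $H$ that is invariant under the addition of continuous functions.
\end{lemma}

\begin{proof}
The invariance is clear from the definition. Let $u$ be singular, and let $\lambda\ne0$ satisfy $D_u^*\lambda=0$. Since the system is bracket-generating, $h_Z\not\equiv0$ for some bracket $Z=[X_{i_1},[\dots,X_{i_k}]\dots]$. Take $k$ minimal. Then $k\ge2$, and $Z=[X_{i_1},Y]$ with $h_Y\equiv0$. By \eqref{eq:adjoint}, the continuous function $a\coloneqq(h_{[X_1,Y]},\dots,h_{[X_m,Y]})$ satisfies $\langle a,u\rangle=0$ a.e. Since $a\ne0$ on some interval, $u$ is not rough.

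For an open interval $J$ and an open ball $B\subseteq\R^m$, consider the set of controls such that $\{t\in J:u(t)\in B\}$ has positive measure. It is open, because convergence in $H$ implies a.e.\ convergence along a subsequence. It is dense, because one can modify a control on a set of small measure. Let $u$ belong to all these sets, with $J$ and $B$ rational, and suppose that $\langle a,u\rangle=b$ a.e.\ near some $t_0$, with $a,b$ continuous and $a(t_0)\ne0$. Choose $v_0$ with $\langle a(t_0),v_0\rangle\ne b(t_0)$. Then $\langle a(t),v\rangle\ne b(t)$ for all $(t,v)$ near $(t_0,v_0)$, which contradicts the choice of $u$. Hence $u$ is rough.
\end{proof}

\section{Tame geometry and semialgebraic families}\label{sec:tame}

We use the following standard facts, for which we refer to \cite{BCR,vdD}.
\begin{enumerate}[(a)]
\item Closures and projections of semialgebraic sets are semialgebraic. Semialgebraic maps do not increase dimension. If such a map has fibers of dimension at most $k$, its domain has dimension at most $k$ plus that of its image. If $N\neq\emptyset$ is semialgebraic, then $\dim(\overline N\setminus N)<\dim N$.
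\item A semialgebraic set is a finite disjoint union of cells, each of which is the image of an open cube under a semialgebraic $C^2$ embedding. The cells can be chosen so that a given semialgebraic function is $C^1$ and has constant sign on each of them.
\item Every surjective semialgebraic map has a semialgebraic section.
\item As $\eps\to0^+$, a semialgebraic function of $\eps$ either vanishes identically or is asymptotic to $a\eps^q$, with $a\ne0$ and $q\in\mathbb Q$.
\end{enumerate}

The next lemma says that differentiating with respect to a generic parameter does not increase the order of growth. It is a weak form of Puiseux's theorem with parameters \cite{Paw}, and we include a direct proof.

\begin{lemma}\label{lem:tame}
Let $Q\subseteq\R^d$ be an open cube and let $f\colon Q\times(0,1)\to\R$ be semialgebraic. For every $p$ outside a meagre subset of $Q$, there are $C,\eps_0>0$ such that, for all $\eps\in(0,\eps_0)$, the function $f$ is differentiable at $(p,\eps)$ and
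\[
|\nabla_pf(p,\eps)|\le C\,|f(p,\eps)|.
\]
\end{lemma}

\begin{proof}
Decompose $Q\times(0,1)$ as in (b), and let $N$ be the union of the cells that are not open. By (a), the set of $p\in Q$ with $(p,0)\in\overline N$ has dimension less than $d$. Its complement is covered by countably many open cubes $Q'$ such that $Q'\times(0,\eps_1)$ lies in a single open cell, for some $\eps_1>0$. It suffices to work on one such product. There, $f$ is $C^1$ and is either identically zero or nowhere zero. The first case is trivial.

In the second case, fix $i$ and set $\varphi\coloneqq\partial_{p_i}f/f$, a continuous semialgebraic function. For an integer $k>1/\eps_1$, let $Z_k$ be the set of $p\in Q'$ such that
\[
|\varphi(p,\eps)|\ge\eps^{-1/k}\quad\text{and}\quad\eps^k\le|f(p,\eps)|\le\eps^{-k},\qquad\text{for all }\eps\in(0,1/k).
\]
This set is closed in $Q'$. By (d), if $\varphi(p,\eps)$ is unbounded as $\eps\to0$, then $p$ belongs to some $Z_k$. Suppose that $Z_k$ contains a segment of length $\ell>0$ parallel to the $p_i$-axis. For fixed $\eps<1/k$, the function $\varphi=\partial_{p_i}\log|f|$ has constant sign on it. Integrating, we get $\ell\,\eps^{-1/k}\le2k\log(1/\eps)$, which fails for small $\eps$. Hence every $Z_k$ is nowhere dense.
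\end{proof}

\subsection{A contact condition at infinity}
We return to the notation of Section~\ref{sec:step2}, and we denote by $\mathbb S$ the unit sphere of $W^*$. Let $\mathcal L$ be the set of pairs $(\mu,z)\in\mathbb S\times W$ for which there are $\mu_k\in\mathbb S$ and $S_k\in\mathfrak{so}(m)$ with
\begin{equation}\label{eq:L}
\mu_k\to\mu,\qquad\beta(S_k)\to z,\qquad A_{\mu_k}S_k\to0.
\end{equation}
We stress that the sequence $S_k$ may be unbounded.

\begin{proposition}\label{prop:legendrian}
The set $\mathcal L$ is semialgebraic, and $\dim\mathcal L\le\dim W-1$.
\end{proposition}

\begin{proof}
A pair $(\mu,z)$ lies in $\mathcal L$ exactly when $(\mu,z,0)$ lies in the closure of
\[
\{(\nu,\beta(S),A_\nu S):\nu\in\mathbb S,\ S\in\mathfrak{so}(m)\}.
\]
So $\mathcal L$ is semialgebraic. Set $d\coloneqq\dim\mathcal L$. We may assume that $d\ge1$. By (b), there is a semialgebraic $C^2$ embedding $p\mapsto(\mu(p),z(p))$ of an open cube $Q\subseteq\R^d$ into $\mathcal L$. We claim that
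\begin{equation}\label{eq:contact}
\mu(p)\bigl(\partial_{p_i}z(p)\bigr)=0,\qquad\text{for all }p\in Q\text{ and all }i.
\end{equation}

By \eqref{eq:L} and (c), we can choose $\nu\in\mathbb S$ and data $s_j,e_j,f_j$ as in \eqref{eq:normal}, all semialgebraic functions of $(p,\eps)\in Q\times(0,1)$, so that the corresponding matrix $S$ satisfies
\[
|\nu-\mu(p)|\le\eps,\qquad|\beta(S)-z(p)|\le\eps,\qquad|A_\nu S|\le\eps.
\]
Apply Lemma~\ref{lem:tame} to the functions $s_j$ and to the components of $e_j$, $f_j$ and $\beta(S)-z$. Fix $p$ outside the resulting meagre set, and denote $\partial_{p_i}$ by a prime. As $\eps\to0$, we have
\begin{equation}\label{eq:derivatives}
s_j'=O(s_j),\qquad e_j'=O(1),\qquad f_j'=O(1),\qquad\beta(S)'=z'+O(\eps).
\end{equation}
Since $\beta(S)=\sum_js_j[e_j,f_j]$ and $A_\nu$ is skew-symmetric,
\[
\nu\bigl(\beta(S)'\bigr)=\sum_j\Bigl(s_j'\langle A_\nu e_j,f_j\rangle-s_j\langle e_j',A_\nu f_j\rangle+s_j\langle A_\nu e_j,f_j'\rangle\Bigr).
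\]
By \eqref{eq:blocks} and \eqref{eq:derivatives}, every term on the right is $O(\eps)$. Letting $\eps\to0$, we obtain \eqref{eq:contact} at $p$. Such points are dense, so the claim follows by continuity.

Now $\mu(\de z)$ is the standard contact form on $\mathbb S\times W$, a manifold of dimension $2\dim W-1$. By \eqref{eq:contact}, its pull-back to $Q$ vanishes, and so does the pull-back of its differential. The tangent spaces to the image of $Q$ are therefore isotropic subspaces of the contact hyperplanes. Hence $d\le\dim W-1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The case of chained systems}
We begin with a class for which Section~\ref{sec:tame} is not needed. Let $m\ge2$ and $d_2,\dots,d_m\ge0$. On the Euclidean space with coordinates $x$ and $y_{i,j}$, where $2\le i\le m$ and $0\le j\le d_i$, consider
\begin{equation}\label{eq:chained}
X_1=\partial_x,\qquad X_i=\sum_{j=0}^{d_i}x^j\,\partial_{y_{i,j}},\qquad x_0=0.
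\end{equation}
We call this a \emph{chained system}. For $m=2$ it is, up to a polynomial change of coordinates, the chained form of Murray and Sastry \cite{MS}.

\begin{proposition}\label{prop:chained}
For a chained system, $\K\subseteq\bigcup_{i=2}^m\{x=0,\ y_{i,d_i}=0\}$.
\end{proposition}

\begin{proof}
Let $g\in\K$. Take controls $u^k$ with $\End(u^k)\to g$, and unit covectors $\lambda^k=(\xi^k,\mu^k)$ such that $h^k\coloneqq D_{u^k}^*\lambda^k$ satisfies $(1+\|u^k\|)\|h^k\|\to0$. Apply Lemma~\ref{lem:layer} to a vector field that equals $X_1$ near $g$. For every $\eps>0$ and large $k$, we get
\[
|\xi^k|=|\lambda^k(X_1)|\le\eps+C_\eps(1+\|u^k\|)\|h^k\|.
\]
Thus $\xi^k\to0$. Passing to a subsequence, we find an index $i$ such that the polynomials $P_k(x)\coloneqq\sum_j\mu^k_{i,j}x^j$ converge to some $P\ne0$.

Set $x_k(t)\coloneqq\int_0^tu^k_1$. The coordinate $y_{i,j}$ of $\End(u^k)$ is $\int_0^1x_k^j\,u_i^k\,\de t$, so the $i$-th component of $h^k$ is $P_k(x_k(t))$. The interval $I_k\coloneqq x_k([0,1])$ contains $0$, and
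\[
\int_{I_k}|P_k|\le\int_0^1|P_k(x_k)|\,|u_1^k|\,\de t\le\|h^k\|\,\|u^k\|\to0.
\]
Hence $x_k\to0$ uniformly, and the coordinate $x$ of $g$ vanishes.

Let $\ell\le d_i$ be the order of vanishing of $P$ at $0$. Let $Q_k$ be the real monic polynomial whose roots are the $\ell$ complex roots of $P_k$ that tend to $0$. Then $Q_k\to x^\ell$ and $P_k/Q_k\to P/x^\ell$. So, for large $k$, we have $|Q_k|\le C|P_k|$ on a fixed neighborhood of $0$, and
\[
\Bigl|\int_0^1x_k^{d_i-\ell}\,Q_k(x_k)\,u_i^k\,\de t\Bigr|\le C\|h^k\|\,\|u^k\|\to0.
\]
This integral is the linear combination of the coordinates $y_{i,j}$ of $\End(u^k)$ whose coefficients are those of $x^{d_i-\ell}Q_k$. It therefore converges to the coordinate $y_{i,d_i}$ of $g$, which must vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step2}}
We identify $\K$ in terms of the set $\mathcal L$ defined by \eqref{eq:L}.

\begin{proposition}\label{prop:formula}
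In a Carnot group of step two,
\[
\K=\bigl\{(\bar x,z)\in V\times W:\ (\mu,z)\in\mathcal L\text{ and }A_\mu\bar x=0\text{ for some }\mu\in\mathbb S\bigr\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: From controls to matrices.} Let $(\bar x,z)\in\K$. Take controls $u_k$ with $\End(u_k)\to(\bar x,z)$, and unit covectors $(\xi_k,\mu_k)$ such that $h_k\coloneqq D^*_{u_k}(\xi_k,\mu_k)$ satisfies $(1+\|u_k\|)\|h_k\|\to0$. Write $x_k$ for the primitive of $u_k$. By \eqref{eq:sup}, $h_k\to0$ uniformly. Then \eqref{eq:identities} gives
\[
\xi_k\to0,\qquad A_{\mu_k}x_k(1)\to0,\qquad|A_{\mu_k}S_{u_k}|\le\|h_k\|\,\|u_k\|+|\xi_k|\,|x_k(1)|\to0.
\]
In particular $|\mu_k|\to1$. Along a subsequence, $\mu_k/|\mu_k|$ converges to some $\mu\in\mathbb S$. Since $\beta(S_{u_k})\to z$, we get $(\mu,z)\in\mathcal L$ and $A_\mu\bar x=0$.

\smallskip
\textbf{Step 2: From matrices to controls.} Let $\mu_k$ and $S_k$ be as in \eqref{eq:L}, and suppose that $A_\mu\bar x=0$. Then
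\[
\eps_k\coloneqq|A_{\mu_k}S_k|+|A_{\mu_k}\bar x|\to0.
\]
Fix $k$, write $S_k$ in the form \eqref{eq:normal}, and take $L\ge2$ larger than all the $s_j$. For each $j$ with $s_j>0$, set $N_j\coloneqq\lceil L/s_j\rceil$ and define $\rho_j>0$ by $\pi\rho_j^2N_j=s_j$. Then $\rho_j\le s_j/\sqrt L$ and $s_jN_j\le2L$.

We define a curve $x(t)$ in $V$. For each such $j$ in turn, it runs $N_j$ times around a positively oriented circle of radius $\rho_j$ through the origin, in the plane with basis $(e_j,f_j)$, at constant speed and in time $1/(2m)$. It then rests at the origin until time $1-1/L$. Finally, it moves to $\bar x$ along a segment at constant speed. Its control $u_k$ satisfies $S_{u_k}=S_k$, so that $\End(u_k)=(\bar x,\beta(S_k))\to(\bar x,z)$. Moreover,
\[
\|u_k\|^2=\sum_j8\pi m\,s_jN_j+|\bar x|^2L\le CL,
\]
where, here and below, $C$ depends only on $m$ and $\bar x$.

Consider the covector $(\frac12A_{\mu_k}\bar x,\mu_k)$, whose norm is at least $1$. By \eqref{eq:h}, its image under $D_{u_k}^*$ is $h(t)=A_{\mu_k}x(t)$. On the $j$-th circle, \eqref{eq:blocks} gives
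\[
|h|\le2\rho_j\bigl(|A_{\mu_k}e_j|+|A_{\mu_k}f_j|\bigr)\le4\eps_k/\sqrt L.
\]
On the final segment, which takes time $1/L$, we have $|h|\le\eps_k$. Hence $\sigma(u_k)\le\|h\|\le C\eps_k/\sqrt L$, and $(1+\|u_k\|)\sigma(u_k)\le C\eps_k\to0$. Thus $(\bar x,z)\in\K$.
\end{proof}

By Proposition~\ref{prop:formula}, $\K$ is a projection of the semialgebraic set
\[
\{(\mu,z,\bar x):(\mu,z)\in\mathcal L,\ \bar x\in\ker A_\mu\}.
\]
The fibers of this set over $\mathcal L$ have dimension at most $m-r$. By Proposition~\ref{prop:legendrian}, $\K$ is semialgebraic and
\[
\dim\K\le(\dim W-1)+(m-r)=\dim G-(r+1)\le\dim G-3.
\]
The last assertion of the theorem is Proposition~\ref{prop:criterion}. \hfill\qedsymbol

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
By Theorem~\ref{thm:step2} or Proposition~\ref{prop:chained}, $\K$ lies in a semialgebraic set $\Sigma$ of codimension at least $2$. Set $g_0\coloneqq\End(u_0)$. The set
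\[
\{g_0+t(q-g_0):q\in\Sigma,\ t\ge1\}
\]
is semialgebraic of positive codimension, so it has measure zero. If $g$ is outside it, then $c(s)\coloneqq g_0+s(g-g_0)$ avoids $\K$ for $s\in(0,1]$. The lift from $u_0$ exists for small $s$, because $u_0$ is regular. By Proposition~\ref{prop:criterion}, it extends to a $C^1$ curve on $[0,1]$. The substitution $s=1-e^{-\tau}$ turns \eqref{eq:PLE} into the equation in the statement, and $\|u_1-u_s\|\le C(1-s)=Ce^{-\tau}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We call \emph{damped orbit} a finite concatenation of integral curves, run forward or backward, of vector fields given by Proposition~\ref{prop:damped}.

\medskip
\noindent\textbf{Step 1: Reaching a point inside a given open set.}
Let $U\subseteq M$ be open and connected, let $u\in H$ satisfy $g_0\coloneqq\End(u)\in U$, and let $g_1\in U$. We claim that some damped orbit joins $u$ to $\End^{-1}(g_1)$ inside $\End^{-1}(U)$. The argument follows Sussmann's proof that controllability is stable under perturbations \cite{Sus76}.

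Take $\Phi$ and $\bar t$ from Proposition~\ref{prop:chow}, and choose a chart in which $g_1=0$. Since $\Phi$ is a submersion at $\bar t$, there are a closed coordinate ball $B$, with center $0$ and radius $\rho$, and a smooth map $t\colon B\to\R^N$ with $t(0)=\bar t$ and $\Phi(t(p))=p$. If $\rho$ is small, the broken integral curves with times $t(p)$, for $p\in B$, all lie in a compact subset of $U$. Let $\chi$ be a compactly supported smooth function that equals $1$ near this compact set. For $\eta>0$, let $\Xi_i$ be given by Proposition~\ref{prop:damped} for the vector field $\chi X_i$, with error $\eta$. Since these vector fields are complete, the map
\[
\Psi_\eta\colon B\to M,\qquad p\mapsto\End\bigl(e^{t_N(p)\Xi_{i_N}}\circ\dots\circ e^{t_1(p)\Xi_{i_1}}(u)\bigr)
\]
is well defined and continuous.

By \eqref{eq:damped}, the image $g(\cdot)$ under $\End$ of an integral curve of $\Xi_i$ satisfies $|\dot g-(\chi X_i)(g)|\le\eta$. The vector fields $\chi X_i$ and the times $t(p)$ do not depend on $\eta$. Hence, by Gr\"onwall's lemma, the images of our damped orbits converge to the broken integral curves as $\eta\to0$, uniformly in $p\in B$. For small $\eta$ they stay in $U$, the set $\Psi_\eta(B)$ lies in the chart, and $|\Psi_\eta(p)-p|\le\rho$ on $B$. By Brouwer's theorem, the map $p\mapsto p-\Psi_\eta(p)$ has a fixed point in $B$. At that point $\Psi_\eta(p)=0=g_1$, which proves the claim.

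\medskip
\noindent\textbf{Step 2: Following the path.}
Choose $0=s_0<\dots<s_\ell=1$ and connected open sets $U_j\supseteq c([s_{j-1},s_j])$ of diameter less than $\eps$. Starting from $u_0$, apply Step~1 successively in $U_1,\dots,U_\ell$, with targets $c(s_1),\dots,c(s_\ell)$. Parametrize the $j$-th damped orbit by $[s_{j-1},s_j]$, in such a way that all derivatives vanish at the ends of each of its smooth pieces. We obtain a smooth curve $s\mapsto u_s$ whose velocity is orthogonal to $\ker D_{u_s}$. It is a lift of the smooth path $\tilde c(s)\coloneqq\End(u_s)$. This path agrees with $c$ at every $s_j$, and both paths lie in $U_j$ on $[s_{j-1},s_j]$. This proves the first assertion.

\medskip
\noindent\textbf{Step 3: Regularity of the lift.}
In case (i), choose the sets $U_j$ disjoint from $\abn$. Then every $u_s$ is regular. In case (ii), take the set of rough controls, which is residual by Lemma~\ref{lem:rough}. By Proposition~\ref{prop:damped}, the function $u_s-u_0$ is continuous for every $s$. So, if $u_0$ is rough, every $u_s$ is rough and hence regular. In both cases, uniqueness follows from local uniqueness at regular controls. \hfill\qedsymbol

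\subsection{Proof of Proposition~\ref{prop:explosion}}
The example rests on the fact that three entries of a $2\times2$ matrix of rank one can converge while the fourth diverges. Razin and Cohen \cite{RC} used this mechanism to produce diverging trajectories in matrix factorization.

Let $V=\R^2\times\R^2$ and $W=\R^3$, and set
\[
\mathcal B(a,b)\coloneqq(a_1b_2,\ a_2b_1,\ a_2b_2),\qquad[(a,b),(a',b')]\coloneqq\mathcal B(a,b')-\mathcal B(a',b).
\]
This defines a Carnot group of step two and dimension $7$. For $\mu\in W^*$, we have
\[
\mu(\mathcal B(a,b))=\langle a,T_\mu b\rangle,\qquad A_\mu(a,b)=(-T_\mu b,\ T_\mu^\top a),\qquad T_\mu\coloneqq\begin{pmatrix}0&\mu_1\\ \mu_2&\mu_3\end{pmatrix}.
\]

We first locate the abnormal set. Let $\mu\ne0$. If $\mu_1\mu_2\ne0$, then $\ker A_\mu=\{0\}$. If $\mu_1=0$, then $a_2=0$ on $\ker A_\mu$, so brackets of its elements have $z_2=0$. If $\mu_2=0$, then $b_2=0$ on $\ker A_\mu$, so these brackets have $z_1=0$. By Remark~\ref{rem:singular}, $\abn$ lies in the closed set $\{z_1z_2=0\}$. This set is disjoint from the segment
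\[
c(s)\coloneqq\bigl(0,\,(1,1,1-2s)\bigr)\in V\times W,\qquad s\in[0,1].
\]

Next, for $a,b\in\R^2$, consider the control $u_{a,b}$ and its primitive $x$, given by
\[
u_{a,b}(t)\coloneqq2\sqrt\pi\,\bigl(-a\sin2\pi t,\ b\cos2\pi t\bigr),\qquad x(t)=\frac1{\sqrt\pi}\bigl(a(\cos2\pi t-1),\ b\sin2\pi t\bigr).
\]
The map $(a,b)\mapsto u_{a,b}$ is linear, and $\|u_{a,b}\|^2=2\pi(|a|^2+|b|^2)$. By \eqref{eq:end2},
\[
\End(u_{a,b})=\bigl(0,\mathcal B(a,b)\bigr).
\]
Given $\mu$, choose $\xi\coloneqq\pi^{-1/2}(0,T_\mu^\top a)$. Then \eqref{eq:h} gives
\begin{equation}\label{eq:invariant}
D^*_{u_{a,b}}(\xi,\mu)=\frac1{2\pi}\,u_{T_\mu b,\,T_\mu^\top a}.
\end{equation}
The vectors $(T_\mu b,T_\mu^\top a)$ form the image of the adjoint of $\de\mathcal B_{(a,b)}$. If $a_2b_2\ne0$, then $\de\mathcal B_{(a,b)}$ is surjective and its kernel is spanned by $(a,-b)$. In that case, \eqref{eq:invariant} shows that
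\begin{equation}\label{eq:orthogonal}
\langle a',a\rangle=\langle b',b\rangle\quad\Longrightarrow\quad u_{a',b'}\perp\ker D_{u_{a,b}}.
\end{equation}

Finally, for $s\in[0,\frac12)$, set
\[
a_s=b_s\coloneqq\bigl((1-2s)^{-1/2},\ (1-2s)^{1/2}\bigr),\qquad u_s\coloneqq u_{a_s,b_s}.
\]
Then $\End(u_s)=c(s)$. By \eqref{eq:orthogonal}, the velocity $\de u_s/\de s=u_{\dot a_s,\dot b_s}$ is orthogonal to $\ker D_{u_s}$. So $u_s$ is a lift of $c$ on $[0,\frac12)$. It consists of regular controls, hence it is the unique solution of \eqref{eq:PLE} starting at the smooth control $u_0$. Since $\|u_s\|^2\ge4\pi/(1-2s)$, it explodes at $s=\frac12$. \hfill\qedsymbol

\begin{thebibliography}{LDLN$^+$26}

\bibitem[ABB20]{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain.
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry}.
Cambridge University Press, 2020.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
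\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem[BNV22]{BNV}
F.~Boarotto, L.~Nalon, and D.~Vittone.
The Sard problem in step 2 and in filiform Carnot groups.
\emph{ESAIM Control Optim. Calc. Var.}, 28, 2022. arXiv:2203.16360.

\bibitem[CC03]{CC03}
A.~Chelouah and Y.~Chitour.
On the motion planning of rolling surfaces.
\emph{Forum Math.}, 15:727--758, 2003.

\bibitem[Chi02]{Chi02}
Y.~Chitour.
Path planning on compact Lie groups using a homotopy method.
\emph{Systems Control Lett.}, 47:383--391, 2002.

\bibitem[Chi06]{Chi06}
Y.~Chitour.
A continuation method for motion-planning problems.
\emph{ESAIM Control Optim. Calc. Var.}, 12:139--168, 2006.

\bibitem[CJT25]{CJT}
Y.~Chitour, Z.~Ji, and E.~Tr\'elat.
Hadamard--L\'evy theorems for maps taking values in a finite dimensional space.
arXiv:2510.11206, 2025.

\bibitem[CS98]{CS98}
Y.~Chitour and H.~J.~Sussmann.
Line-integral estimates and motion planning using the continuation method.
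In \emph{Essays on Mathematical Robotics}. Springer, 1998.

\bibitem[GS24]{GS}
P.~Gassiat and F.~Suciu.
A gradient flow on control space with rough initial condition.
arXiv:2407.11817, 2024.

\bibitem[KOS00]{KOS}
K.~Kurdyka, P.~Orro, and S.~Simon.
Semialgebraic Sard theorem for generalized critical values.
\emph{J. Differential Geom.}, 56:67--92, 2000.

\bibitem[LDLN$^+$26]{LLNPR}
E.~Le~Donne, A.~Lerario, L.~Nalon, N.~Paddeu, and L.~Rizzi.
Sard property for rank 2 polarizations in metabelian Lie groups.
arXiv:2607.12530, 2026.

\bibitem[LRT26]{LRT}
A.~Lerario, L.~Rizzi, and D.~Tiberio.
A sub-Riemannian endpoint map with no regular values.
arXiv:2609.05991, 2026.

\bibitem[MS93]{MS}
R.~M.~Murray and S.~S.~Sastry.
Nonholonomic motion planning: steering using sinusoids.
\emph{IEEE Trans. Automat. Control}, 38:700--716, 1993.

\bibitem[Paw84]{Paw}
W.~Paw{\l}ucki.
Le th\'eor\`eme de Puiseux pour une application sous-analytique.
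\emph{Bull. Polish Acad. Sci. Math.}, 32:555--560, 1984.

\bibitem[Rab97]{Rab}
P.~J.~Rabier.
Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds.
\emph{Ann. of Math.}, 146:647--691, 1997.

\bibitem[RC20]{RC}
N.~Razin and N.~Cohen.
Implicit regularization in deep learning may not be explainable by norms.
In \emph{Advances in Neural Information Processing Systems}, 33, 2020.

\bibitem[Sus76]{Sus76}
H.~J.~Sussmann.
Some properties of vector field systems that are not altered by small perturbations.
\emph{J. Differential Equations}, 20:292--315, 1976.

\bibitem[Sus93]{Sus93}
H.~J.~Sussmann.
A continuation method for nonholonomic path-finding problems.
In \emph{Proceedings of the 32nd IEEE Conference on Decision and Control}, 1993.

\bibitem[vdD98]{vdD}
L.~van~den~Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\end{thebibliography}

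\end{document}
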